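\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\allowdisplaybreaks

\begin{document}

\title[Exponential growth of the Bautin index]
{Exponential growth of the Bautin index of planar polynomial vector fields, at the origin and at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the planar polynomial vector fields of degree at most $n$ whose linear part at the origin is the standard rotation. We prove that the ideal of their Lyapunov constants cannot be generated by fewer than $\binom{3m-1}{2m}$ elements, where $m=\lfloor (n-3)/4\rfloor$. In particular, the Bautin index exceeds $1.6^{n}$ for large $n$, although the family has only $n^{2}+3n-4$ coefficients. The earlier lower bounds known to us are quadratic in $n$. We also prove exponential growth for the return map at infinity of the vector fields that share a fixed non degenerate upper principal part.
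\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

A few monomials are often enough to determine a planar phase portrait. Near a singular point, Berezovskaya, Brunella and Miari \cite{Berezovskaya,BrunellaMiari} read these monomials from the lower boundary of the Newton polytope. Near infinity, Dalbelo, Oliveira and Perez \cite{DOP} read them from the upper boundary (see \cite{DOP2} for degenerate cases). These theorems assume the existence of a characteristic orbit. When the orbits turn around infinity, \cite{DOP} treats a quasi homogeneous upper principal part which has no periodic orbits there. If its orbits are periodic, the other monomials decide the dynamics, and one meets the center--focus problem of Poincar\'e.

In its classical form, this problem concerns the family
\begin{equation}\label{eq-family}
X=\big(-y+P(x,y)\big)\pd{x}+\big(x+Q(x,y)\big)\pd{y},
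\end{equation}
where $P$ and $Q$ are real polynomials with terms of degrees $2,\dots,n$. The origin is a center if and only if all the \emph{Lyapunov constants} $L_{1},L_{2},\dots$ vanish. They are polynomials in the $n^{2}+3n-4$ coefficients of $P$ and $Q$, and they generate the \emph{Bautin ideal}. By Hilbert's basis theorem there is a least integer $b(n)$, the \emph{Bautin index}, such that $L_{1},\dots,L_{b(n)}$ generate this ideal. The index bounds the number of constants that one has to compute in order to recognize a center. It also bounds the number of limit cycles that can bifurcate from the origin. The problem addressed here is: \emph{how fast does $b(n)$ grow?} For its history and its role in Hilbert's sixteenth problem, see \cite{FrancoiseYomdin,Ilyashenko,IlyashenkoYakovenko,RomanovskiShafer}.

Bautin \cite{Bautin} proved that $b(2)=3$, and no other value is known. Lower bounds have come from examples with many small limit cycles, starting with Otrokov \cite{Otrokov}, and from weak foci of high order \cite{LiangTorregrosa,QiuYang}. All the bounds known to us are at most quadratic in $n$. This agrees with a count of parameters, which also underlies the value $n^{2}+3n-7$ conjectured by Gin\'e \cite{Gine} for the number of independent constants. There has been much recent progress on the \emph{total} number of limit cycles: a uniform bound was announced in \cite{OpenAI}, a quartic lower bound in \cite{Lundberg} and a superpolynomial one in \cite{Gerko}. We are not aware of consequences of these works for the Lyapunov constants.

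We prove two theorems. Theorem \ref{thm-A} states that the growth is at least exponential:
\begin{equation}\label{eq-intro}
b(n)\ \geq\ \binom{3m-1}{2m},\qquad m=\Big\lfloor\frac{n-3}{4}\Big\rfloor,\quad n\geq 7 .
\end{equation}
The same bound holds for the size of \emph{every} set of generators of the Bautin ideal. For $n=23$ there are $594$ coefficients and at least $1001$ generators are needed. For $n=103$ more than $10^{19}$ are needed. Hence Bautin's method, which bounds the number of small limit cycles by the number of generators, cannot give a subexponential bound. Theorem \ref{thm-B} gives exponential growth at infinity, in the case left aside by \cite{DOP}.

The proof does not look for a single vector field with a very weak focus. It uses a vector field whose coefficients lie in a ring with nilpotent elements. A cyclic symmetry of order $d+1$ removes from the Lyapunov constants all terms of degree less than $d$ in certain parameters. The terms of degree $d$ are governed by iterated integrals, and the linear independence of these integrals forces every monomial of degree $d$ into the ideal.

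Several ingredients are known. Resonances between frequencies are used in \cite{LiangTorregrosa,QiuYang} to delay the first non zero constant. Expansions in iterated integrals go back to Chen \cite{Chen} and were applied to the center problem by Brudnyi \cite{Brudnyi}; see also \cite{Gavrilov}. The criterion of independence that we use is that of \cite{DDMS}, and we include its proof.

We stress that \eqref{eq-intro} is a statement about the ideal itself. It says nothing about its radical or its integral closure (for the latter, see \cite{HRT}). In particular, we do not obtain weak foci of exponential order, nor exponentially many limit cycles. We give no upper bound for $b(n)$.

Section \ref{sec-prelim} recalls the Lyapunov constants and proves the lemmas on first order perturbations and on iterated integrals. In Section \ref{sec-family} we introduce the symmetric family and compute its obstruction to integrability. Theorem \ref{thm-A} is proved in Section \ref{sec-main}, and Theorem \ref{thm-B} in Section \ref{sec-infinity}.

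\section{Lyapunov constants, Bautin ideal and iterated integrals}\label{sec-prelim}

All rings are commutative. The symbol $[z^{s}]f$ denotes the coefficient of $z^{s}$ in a power series $f$.

\subsection{Lyapunov constants with coefficients in a ring}

Let $R$ be a $\C$-algebra, and consider
\begin{equation}\label{eq-complex}
Z=z\pd{z}-w\pd{w}+\sum_{2\leq a+b\leq n}z^{a}w^{b}\Big(\alpha_{a,b}\pd{z}+\beta_{a,b}\pd{w}\Big),
\end{equation}
with $\alpha_{a,b},\beta_{a,b}\in R$. The linear part of $Z$ multiplies $z^{a}w^{b}$ by $a-b$. Solving degree by degree, one finds unique elements $f_{a,b},g_{k}\in R$ such that
\begin{equation}\label{eq-def-g}
F=zw+\sum_{a+b\geq3,\ a\neq b}f_{a,b}z^{a}w^{b}
\quad\text{satisfies}\quad
Z(F)=\sum_{k\geq1}g_{k}\,(zw)^{k+1}.
\end{equation}
We denote by $J(Z)$ the ideal of $R$ generated by all the $g_{k}$. By uniqueness, the construction of the $g_{k}$ commutes with homomorphisms of $\C$-algebras.

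Let $\mathcal{A}_{n}$ be the ring of real polynomials in the coefficients of \eqref{eq-family}. In the coordinates $z=x+iy$ and $w=x-iy$, the field $-iX$ has the form \eqref{eq-complex} with $R=\mathcal{A}_{n}\otimes\C$. Its coefficients $\alpha_{a,b},\beta_{a,b}$ come from those of $P$ and $Q$ by an invertible complex linear change, so they are free generators of $\mathcal{A}_{n}\otimes\C$. Put $L_{k}=ig_{k}$. Then
\begin{equation}\label{eq-def-L}
X(F)=\sum_{k\geq1}L_{k}\,(x^{2}+y^{2})^{k+1}.
\end{equation}
Conjugating this identity and using uniqueness, we see that $F$ and the $L_{k}$ are real.

\begin{definition}
The polynomials $L_{k}\in\mathcal{A}_{n}$ are the \emph{Lyapunov constants} of \eqref{eq-family}, and $\mathcal{B}_{n}=(L_{1},L_{2},\dots)$ is the \emph{Bautin ideal}. The \emph{Bautin index} $b(n)$ is the least $k$ such that $\mathcal{B}_{n}=(L_{1},\dots,L_{k})$. The least cardinality of a set of generators of $\mathcal{B}_{n}$ is denoted by $\mu(n)$.
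\end{definition}

Clearly $\mu(n)\leq b(n)$. The next lemma allows us to test these numbers on any ring.

\begin{lemma}\label{lem-specialization}
For every $\C$-algebra $R$ and every $Z$ of the form \eqref{eq-complex}, the ideal $J(Z)$ can be generated by $\mu(n)$ elements.
\end{lemma}

\begin{proof}
Let $\chi:\mathcal{A}_{n}\otimes\C\to R$ be the homomorphism that sends the free generators $\alpha_{a,b},\beta_{a,b}$ to the coefficients of $Z$. It sends $L_{k}$ to $ig_{k}$, where $g_{k}$ is now the constant of $Z$. Hence it sends any set of generators of $\mathcal{B}_{n}$ to a set of generators of $J(Z)$.
\end{proof}

We also recall why $\mathcal{B}_{n}$ is the ideal of the return map (see \cite[Chapter 6]{RomanovskiShafer}). In polar coordinates, \eqref{eq-family} reads $\dot r=O(r^{2})$, $\dot\theta=1+O(r)$. Its return map $\Pi(r)=r+O(r^{2})$ to the half line $\theta=0$ has Taylor coefficients in $\mathcal{A}_{n}$.

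\begin{lemma}\label{lem-return}
The Taylor coefficients of $\Pi(r)-r$ generate $\mathcal{B}_{n}$.
\end{lemma}

\begin{proof}
Divide \eqref{eq-def-L} by $\dot\theta$ and integrate over $0\leq\theta\leq2\pi$ along the solution that starts at $(r,0)$. In $\mathcal{A}_{n}[[r]]$ this gives
$$F(\Pi(r),0)-F(r,0)=\sum_{k\geq1}L_{k}\big(2\pi r^{2k+2}+O(r^{2k+3})\big).$$
Since $F(r,0)=r^{2}+O(r^{3})$, the left side is $(\Pi(r)-r)(2r+O(r^{2}))$. Thus $\Pi(r)-r=\sum_{k}L_{k}\big(\pi r^{2k+1}+O(r^{2k+2})\big)$. Every coefficient of this series lies in $\mathcal{B}_{n}$, and the coefficient of $r^{2k+1}$ is $\pi L_{k}$ modulo $(L_{1},\dots,L_{k-1})$. The lemma follows by induction on $k$.
\end{proof}

\subsection{First order perturbations of a center}

Let $R_{0}$ be a $\C$-algebra and let $Z_{0}$ be a field of the form \eqref{eq-complex} over $R_{0}$. Suppose that there is a formal change of coordinates $(z,w)\mapsto(z,\eta)$, tangent to the identity, in which
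$$Z_{0}=z\pd{z}-\eta\pd{\eta}.$$
Put $h=z\eta$. The \emph{average} of $f=\sum f_{a,b}z^{a}\eta^{b}$ is $\langle f\rangle=\sum f_{a,a}h^{a}$. The map $f\mapsto\langle f\rangle$ is $R_{0}[[h]]$-linear and $\langle Z_{0}(f)\rangle=0$. Moreover, the kernel of $Z_{0}$ is $R_{0}[[h]]$.

The following lemma is a formal version of the Poincar\'e--Pontryagin formula.

\begin{lemma}\label{lem-melnikov}
Let $U\in R_{0}[z,w]$ satisfy $U(0,0)=1$, and let $W$ be a polynomial vector field over $R_{0}$ without constant and linear terms. Over $R=R_{0}[\varepsilon]/(\varepsilon^{2})$, consider $Z=UZ_{0}+\varepsilon W$. Then $J(Z)$ is generated by the coefficients of $\varepsilon M$, where
$$M=\big\langle W(h)/U\big\rangle\in R_{0}[[h]].$$
\end{lemma}

\begin{proof}
In \eqref{eq-def-g}, write $F=F_{0}+\varepsilon F_{1}$ and $g_{k}=g_{k}^{0}+\varepsilon g_{k}^{1}$. Then
\begin{align}
UZ_{0}(F_{0})&=\sum_{k}g_{k}^{0}(zw)^{k+1},\label{eq-order0}\\
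UZ_{0}(F_{1})+W(F_{0})&=\sum_{k}g_{k}^{1}(zw)^{k+1}.\label{eq-order1}
\end{align}
Put $\Theta_{k}=\langle (zw)^{k+1}/U\rangle$. Since the change of coordinates is tangent to the identity, $\Theta_{k}=h^{k+1}+O(h^{k+2})$.

Divide \eqref{eq-order0} by $U$ and take the average. We get $\sum g^{0}_{k}\Theta_{k}=0$, so all the $g_{k}^{0}$ vanish. Hence $Z_{0}(F_{0})=0$, that is, $F_{0}=\psi(h)$ with $\psi(h)=h+O(h^{2})$. The same operation applied to \eqref{eq-order1} gives
$$\psi'(h)\,M=\sum_{k}g_{k}^{1}\,\Theta_{k}.$$
As $\psi'(h)$ is a unit, the coefficients of the left side generate the same ideal as those of $M$. By the triangular form of the $\Theta_{k}$, the coefficients of the right side generate the same ideal as the $g_{k}^{1}$.
\end{proof}

\subsection{Iterated integrals}\label{subsec-iterated}

Fix integers $K\geq2$ and $m\geq1$, and put
$$E(t)=\exp(t^{K}/K),\qquad \F=\C\big(t,E(t)\big).$$
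The field $\F$ is closed under differentiation, because $E'=t^{K-1}E$. The function $E$ is transcendental over $\C(t)$, since it grows faster than every power of $t$ along the positive axis.

A \emph{word} of length $\ell\geq0$ is a sequence $\kappa=(k_{1},\dots,k_{\ell})$ with entries in $\{1,\dots,m\}$. We write $|\kappa|=k_{1}+\dots+k_{\ell}$, and $k\kappa$ for the word $(k,k_{1},\dots,k_{\ell})$. Define entire functions $I_{\kappa}$ by
$$I_{\emptyset}=1,\qquad I_{k\kappa}(t)=\int_{0}^{t}E(\tau)^{k}\,I_{\kappa}(\tau)\,d\tau.$$
Since $E$ is a series in $t^{K}$, induction on the length gives
\begin{equation}\label{eq-support}
I_{\kappa}\in t^{\ell}\,\C[[t^{K}]]\quad\text{for every word $\kappa$ of length $\ell$.}
\end{equation}

The first lemma below is Liouville's classical argument. The second one is an instance of the criterion of \cite{DDMS}.

\begin{lemma}\label{lem-liouville}
If $f\in\F$ and $f'=\sum_{k=1}^{m}c_{k}E^{k}$ with $c_{k}\in\C$, then all the $c_{k}$ are zero.
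\end{lemma}

\begin{proof}
Let $q\neq E$ be a monic irreducible polynomial of degree $e\geq1$ in $\C(t)[E]$. We claim that $q$ does not divide $q'$. Otherwise, comparing leading coefficients, $q'=e\,t^{K-1}q$. The constant term $q_{0}\in\C(t)$ of $q$ is non zero, and it would satisfy $q_{0}'/q_{0}=e\,t^{K-1}$. This is impossible, because the logarithmic derivative of a rational function vanishes at infinity.

By the claim, if $q$ occurs in the denominator of $f$ with exponent $j\geq1$, then it occurs in the denominator of $f'$ with exponent $j+1$. As $f'$ is a polynomial in $E$, it follows that $f=\sum_{k}r_{k}E^{k}$ is a Laurent polynomial in $E$, with $r_{k}\in\C(t)$. For $1\leq k\leq m$ we obtain
$$r_{k}'+k\,t^{K-1}r_{k}=c_{k}.$$
A finite pole of $r_{k}$ would give a pole of the left side, so $r_{k}$ is a polynomial. If $r_{k}\neq0$, the left side has degree at least $K-1\geq1$. Therefore $r_{k}=0$ and $c_{k}=0$.
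\end{proof}

\begin{lemma}\label{lem-chen}
The functions $I_{\kappa}$, for all words $\kappa$, are linearly independent over $\F$.
\end{lemma}

\begin{proof}
Suppose that there is a non trivial finite relation $\sum a_{\kappa}I_{\kappa}=0$ with $a_{\kappa}\in\F$. Choose one in which the greatest length $\ell$ of a word is minimal and, subject to this, the number of words of length $\ell$ is minimal. Then $\ell\geq1$. We may assume that $a_{\kappa_{0}}=1$ for some word $\kappa_{0}=k_{0}\nu_{0}$ of length $\ell$. Differentiation gives
$$\sum_{\nu}\Big(a_{\nu}'+\sum_{k=1}^{m}E^{k}a_{k\nu}\Big)I_{\nu}=0.$$
No word longer than $\ell$ occurs here. The coefficient of a word $\nu$ of length $\ell$ is $a_{\nu}'$, so $\kappa_{0}$ has disappeared and no new word of length $\ell$ has appeared. By minimality, all the coefficients vanish.

Thus $a_{\nu}\in\C$ for every $\nu$ of length $\ell$. The coefficient of $I_{\nu_{0}}$ now gives $a_{\nu_{0}}'=-\sum_{k}a_{k\nu_{0}}E^{k}$, where the $a_{k\nu_{0}}$ are constants and $a_{k_{0}\nu_{0}}=1$. This contradicts Lemma \ref{lem-liouville}.
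\end{proof}

\section{A family adapted to a cyclic symmetry}\label{sec-family}

Fix integers $m,d\geq1$ and put $K=d+1$. Consider the rings
$$R_{0}=\C[\lambda_{1},\dots,\lambda_{m}]/(\lambda_{1},\dots,\lambda_{m})^{d+1},
\qquad R=R_{0}[\varepsilon]/(\varepsilon^{2}),$$
and the vector fields
\begin{align}
Z_{0}&=z\pd{z}-w\Big(1-z^{K}-z\sum_{k=1}^{m}\lambda_{k}(zw)^{k}\Big)\pd{w},\label{eq-Z0}\\
Z&=(1-w^{K})\,Z_{0}+\varepsilon\,w^{K}\pd{w}.\label{eq-Z}
\end{align}
The field $Z$ has the form \eqref{eq-complex}, and
\begin{equation}\label{eq-degree}
\deg Z=\max\{2d+3,\ d+2m+3\}.
\end{equation}

For $\lambda=0$ and $\varepsilon=0$, the field $Z$ is invariant under $(z,w)\mapsto(\omega z,\omega^{-1}w)$, where $\omega^{K}=1$. This substitution multiplies the terms in $\lambda_{k}$ by $\omega$ and the term in $\varepsilon$ by $\omega^{-d}$. This explains why $\varepsilon$ will only appear together with $d$ of the parameters $\lambda_{k}$.

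\subsection{The obstruction to integrability}

For a word $\kappa=(k_{1},\dots,k_{\ell})$, put $\lambda^{\kappa}=\lambda_{k_{1}}\cdots\lambda_{k_{\ell}}$ and
$$c_{\kappa}(s)=\prod_{j=1}^{\ell}\big(s+k_{1}+\dots+k_{j-1}-k_{j}\big).$$
This is a monic polynomial in $s$, and $c_{k\kappa}(s)=(s-k)\,c_{\kappa}(s+k)$. With $E$ and $I_{\kappa}$ as in Subsection \ref{subsec-iterated}, define
\begin{equation}\label{eq-Mkappa}
M_{\kappa}(h)=h^{|\kappa|+1}\sum_{s\geq0}c_{\kappa}(s)\,h^{s}\,[z^{s}]\big(E(z)^{s}I_{\kappa}(z)\big)\ \in\ \C[[h]].
\end{equation}

\begin{proposition}\label{prop-formula}
For the field \eqref{eq-Z}, the ideal $J(Z)$ is generated by the coefficients of $\varepsilon M$, where
$$M(h)=\sum_{\kappa\in\{1,\dots,m\}^{d}}\lambda^{\kappa}M_{\kappa}(h).$$
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem-melnikov} with $U=1-w^{K}$ and $W=w^{K}\partial/\partial w$.

\textbf{Step (1): Linearization of $Z_{0}$.} Put $u=zw$. Then $Z_{0}(z)=z$ and $Z_{0}(u)=z\,p(z,u)$, where
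$$p(z,u)=z^{K-1}u+\sum_{k=1}^{m}\lambda_{k}u^{k+1}.$$
Let $\varphi\in R_{0}[[z,h]]$ be the formal solution of
$$\varphi_{z}=p(z,\varphi),\qquad \varphi(0,h)=h,$$
where subscripts denote partial derivatives. Since $p(z,0)=0$, we can write $\varphi=h\,\sigma(z,h)$ with $\sigma(0,h)=1$. The formula $w=\eta\,\sigma(z,z\eta)$ defines a change of coordinates tangent to the identity. With $h=z\eta$, it gives $u=\varphi(z,h)$.

The field $z\,\partial/\partial z-\eta\,\partial/\partial\eta$ sends $z$ to $z$ and $h$ to $0$. Hence it sends $u$ to $z\varphi_{z}=z\,p(z,u)$. So it agrees with $Z_{0}$ on $z$ and on $zw$. As $z$ is not a zero divisor, the two fields also agree on $w$, and they are equal.

\textbf{Step (2): The average.} We have $W(z)=0$ and $W(u)=w^{d}u$. Applying $W$ to $u=\varphi(z,h)$, we get $W(h)=w^{d}\varphi/\varphi_{h}$; note that $\varphi_{h}$ is a unit. Therefore
$$\frac{W(h)}{U}=\sum_{s\in\Sigma}w^{s}\,\frac{\varphi}{\varphi_{h}},
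\qquad \Sigma=\{d,\ d+K,\ d+2K,\dots\}.$$
For $s\geq0$, put $G_{s}=\varphi^{s+1}/\varphi_{h}\in R_{0}[[z,h]]$. The term of index $s$ above equals $z^{-s}G_{s}$. A monomial $z^{a-s}h^{b}=z^{a-s+b}\eta^{b}$ contributes to the average only when $a=s$. Hence
\begin{equation}\label{eq-average}
\big\langle W(h)/U\big\rangle=\sum_{s\in\Sigma}\,[z^{s}]\,G_{s}(z,h),
\end{equation}
where $z$ and $h$ are regarded as independent variables on the right side.

\textbf{Step (3): Expansion of $G_{s}$.} From $\varphi_{z}=p(z,\varphi)$ and $\varphi_{hz}=p_{u}(z,\varphi)\varphi_{h}$ we obtain
$$\frac{\partial G_{s}}{\partial z}
=\frac{(s+1)\varphi^{s}p-\varphi^{s+1}p_{u}}{\varphi_{h}}
=s\,z^{K-1}G_{s}+\sum_{k=1}^{m}\lambda_{k}(s-k)\,G_{s+k}.$$
Moreover, $G_{s}(0,h)=h^{s+1}$. Thus the series $\Gamma_{s}=E(z)^{-s}G_{s}$ satisfy
$$\Gamma_{s}(z,h)=h^{s+1}+\sum_{k=1}^{m}\lambda_{k}(s-k)\int_{0}^{z}E(\tau)^{k}\,\Gamma_{s+k}(\tau,h)\,d\tau.$$
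Substitute this equation into itself repeatedly. The process ends, since every product of $d+1$ parameters vanishes in $R_{0}$. The result is
\begin{equation}\label{eq-Gs}
G_{s}=\sum_{\kappa}\lambda^{\kappa}\,c_{\kappa}(s)\,h^{s+|\kappa|+1}\,E(z)^{s}I_{\kappa}(z),
\end{equation}
the sum being over the words of length at most $d$.

\textbf{Step (4): The effect of the symmetry.} Let $\kappa$ have length $\ell$, with $0\leq\ell\leq d=K-1$. By \eqref{eq-support}, the coefficient $[z^{s}](E^{s}I_{\kappa})$ vanishes unless $s\equiv\ell\pmod K$. If $\ell<d$, it vanishes for all $s\in\Sigma$. If $\ell=d$, it vanishes for all $s\notin\Sigma$, so the sum over $\Sigma$ may be extended to all $s\geq0$. Inserting \eqref{eq-Gs} in \eqref{eq-average}, we get $\langle W(h)/U\rangle=M$.
\end{proof}

\subsection{An example}

Take $m=d=2$, so that $K=3$ and $\deg Z=9$. The four words of length two give
$$
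\begin{array}{c|c|c}
\kappa & c_{\kappa}(s) & I_{\kappa}(z)\\ \hline
(1,1) & (s-1)s & z^{2}/2+z^{5}/12+\cdots\\
(1,2) & (s-1)^{2} & z^{2}/2+z^{5}/10+\cdots\\
(2,1) & (s-2)(s+1) & z^{2}/2+3z^{5}/20+\cdots\\
(2,2) & (s-2)s & z^{2}/2+z^{5}/6+\cdots
\end{array}
$$
The terms $s=2$ and $s=5$ of \eqref{eq-Mkappa} yield
$$M=\lambda_{1}^{2}h^{5}+\tfrac{1}{2}\lambda_{1}\lambda_{2}h^{6}+\tfrac{55}{3}\lambda_{1}^{2}h^{8}
+\tfrac{979}{30}\lambda_{1}\lambda_{2}h^{9}+15\lambda_{2}^{2}h^{10}+O(h^{11}).$$
Hence $J(Z)=(\varepsilon\lambda_{1}^{2},\varepsilon\lambda_{1}\lambda_{2},\varepsilon\lambda_{2}^{2})$, and every monomial of degree $d$ is needed. The next section proves that this happens for all $m$ and $d$.

\section{Proof of the main Theorem}\label{sec-main}

The remaining point is the linear independence of the series $M_{\kappa}$. To prove it, we sum \eqref{eq-Mkappa} in closed form.

\begin{proposition}\label{prop-independent}
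The series $M_{\kappa}$, for $\kappa\in\{1,\dots,m\}^{d}$, are linearly independent over $\C$.
\end{proposition}

\begin{proof}
For small $h$, the equation $t=hE(t)$ has exactly one root $t$ in the unit disk, by Rouch\'e's theorem. The map $t\mapsto h=t/E(t)$ is a local change of coordinates at $0$, and
$$D:=h\frac{d}{dh}=\frac{t}{1-t^{K}}\,\frac{d}{dt}.$$
For an entire function $f$, Cauchy's formula and the residue theorem give the Lagrange identity
\begin{equation}\label{eq-lagrange}
\sum_{s\geq0}h^{s}\,[z^{s}]\big(E^{s}f\big)
=\frac{1}{2\pi i}\oint_{|z|=1}\frac{f(z)\,dz}{z-hE(z)}
=\frac{f(t)}{1-t^{K}}.
\end{equation}
In the last equality we used $hE'(t)=t^{K}$. Since $c_{\kappa}(D)h^{s}=c_{\kappa}(s)h^{s}$, the series \eqref{eq-Mkappa} converges near $0$, and
$$M_{\kappa}=h^{|\kappa|+1}\,c_{\kappa}(D)\Big(\frac{I_{\kappa}(t)}{1-t^{K}}\Big).$$

We regard these expressions as germs of functions of $t$. Note that $h\in\F$ and that $D$ preserves $\F$. Let $\mathcal{V}$ be the $\F$-span of the functions $I_{\nu}$ with $\nu$ of length less than $d$. Then $D\mathcal{V}\subset\mathcal{V}$, and $DI_{\kappa}\in\mathcal{V}$ for $\kappa$ of length $d$. By the Leibniz rule, $D(aI_{\kappa})\equiv (Da)I_{\kappa}$ modulo $\mathcal{V}$ for every $a\in\F$. Consequently
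\begin{equation}\label{eq-leading}
M_{\kappa}\equiv a_{\kappa}I_{\kappa}\pmod{\mathcal{V}},
\qquad a_{\kappa}=h^{|\kappa|+1}\,c_{\kappa}(D)\Big(\frac{1}{1-t^{K}}\Big)\in\F.
\end{equation}

We claim that $a_{\kappa}\neq0$. Take $f=1$ in \eqref{eq-lagrange}. Only the indices $s=Kj$ contribute, and $E(z)^{Kj}=\exp(jz^{K})$. With the convention $0^{0}=1$, we get
$$c_{\kappa}(D)\Big(\frac{1}{1-t^{K}}\Big)=\sum_{j\geq0}c_{\kappa}(Kj)\,\frac{j^{j}}{j!}\,h^{Kj}.$$
The polynomial $c_{\kappa}$ is monic, so $c_{\kappa}(Kj)\neq0$ for large $j$. This proves the claim.

Suppose now that $\sum\gamma_{\kappa}M_{\kappa}=0$ with $\gamma_{\kappa}\in\C$. By \eqref{eq-leading}, the sum $\sum\gamma_{\kappa}a_{\kappa}I_{\kappa}$ belongs to $\mathcal{V}$. Lemma \ref{lem-chen} gives $\gamma_{\kappa}a_{\kappa}=0$, and hence $\gamma_{\kappa}=0$, for every $\kappa$.
\end{proof}

\begin{mtheorem}\label{thm-A}
Let $m,d\geq1$ and $n\geq\max\{2d+3,\ d+2m+3\}$. Then
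\begin{equation}\label{eq-main}
b(n)\ \geq\ \mu(n)\ \geq\ \binom{m+d-1}{d}.
\end{equation}
In particular, for $n\geq7$ and $m=\lfloor(n-3)/4\rfloor$,
$$b(n)\ \geq\ \mu(n)\ \geq\ \binom{3m-1}{2m}\ \geq\ \frac{(27/4)^{m}}{3(3m+1)},$$
and $\mu(n)>1.6^{n}$ for all sufficiently large $n$.
\end{mtheorem}

\begin{proof}
Let $Z$ be the field \eqref{eq-Z}. By \eqref{eq-degree}, its degree is at most $n$. Denote by $S_{d}\subset R_{0}$ the space of homogeneous polynomials of degree $d$ in $\lambda_{1},\dots,\lambda_{m}$. The coefficients of the series $M$ of Proposition \ref{prop-formula} belong to $S_{d}$.

These coefficients span $S_{d}$. Indeed, let $\gamma:S_{d}\to\C$ be a linear form that vanishes on all of them. Then $\sum_{\kappa}\gamma(\lambda^{\kappa})M_{\kappa}=0$. By Proposition \ref{prop-independent}, $\gamma(\lambda^{\kappa})=0$ for every word of length $d$, so $\gamma=0$.

Multiplication by $\varepsilon$ or by any $\lambda_{k}$ annihilates $\varepsilon S_{d}$. Hence the ideal of $R$ generated by a subset of $\varepsilon S_{d}$ is just its $\C$-linear span. Together with Proposition \ref{prop-formula}, this shows that
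$$J(Z)=\varepsilon S_{d}.$$
It also shows that every set of generators of $J(Z)$ has at least $\dim S_{d}=\binom{m+d-1}{d}$ elements. Now \eqref{eq-main} follows from Lemma \ref{lem-specialization}.

For the second statement take $d=2m$, so that the condition on $n$ becomes $n\geq4m+3$. We have $\binom{3m-1}{2m}=\frac13\binom{3m}{m}$. The binomial expansion of $(\frac13+\frac23)^{3m}$ has $3m+1$ terms, and the largest one is $\binom{3m}{m}(4/27)^{m}$. Thus $\binom{3m}{m}\geq(27/4)^{m}/(3m+1)$. The last assertion follows from $27/4>1.6^{4}$.
\end{proof}

\subsection{Essential constants and Bautin's method}

We call $L_{k}$ \emph{essential} if it does not belong to $(L_{1},\dots,L_{k-1})$. Bautin's method writes $\Pi(r)-r$ as a combination of the essential constants and applies Rolle's theorem once for each of them; see \cite[Chapter 6]{RomanovskiShafer}. The method only needs the ideal generated by $\mathcal{B}_{n}$ in the ring of analytic germs at the unperturbed field. At the linear center, this localization saves no generator.

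\begin{proposition}
Let $\mathcal{O}$ be the ring of germs of real analytic functions of the coefficients of \eqref{eq-family} at $P=Q=0$. The number of essential constants and the least number of generators of $\mathcal{B}_{n}\mathcal{O}$ are both equal to $\mu(n)$.
\end{proposition}

\begin{proof}
Denote these two numbers by $e$ and $\mu_{0}$. Clearly $\mu_{0}\leq\mu(n)\leq e$.

Give the weight $j-1$ to the coefficients of the terms of degree $j$ in $P$ and $Q$. Rescaling $(x,y)$ in \eqref{eq-def-L} shows that $L_{k}$ is homogeneous of weight $2k$. Let $\mathfrak{m}$ be the maximal ideal of $\mathcal{O}$, and suppose that a real linear combination $\sum\gamma_{k}L_{k}$ of essential constants belongs to $\mathfrak{m}\mathcal{B}_{n}\mathcal{O}$. Taking the component of weight $2k$, we get $\gamma_{k}L_{k}\in(L_{1},\dots,L_{k-1})$ in $\mathcal{A}_{n}$, and so $\gamma_{k}=0$. Thus the essential constants are linearly independent in $\mathcal{B}_{n}\mathcal{O}/\mathfrak{m}\mathcal{B}_{n}\mathcal{O}$. This space has dimension at most $\mu_{0}$, whence $e\leq\mu_{0}$.
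\end{proof}

\section{The Bautin ideal at infinity and the Newton polytope}\label{sec-infinity}

We return to the setting of \cite{DOP}. Consider the family of vector fields of degree $2n+1$ given by
\begin{equation}\label{eq-infinity}
Y=(x^{2}+y^{2})^{n}\Big(-y\pd{x}+x\pd{y}\Big)+A(x,y)\pd{x}+B(x,y)\pd{y},
\end{equation}
where $A$ and $B$ are arbitrary real polynomials of degree at most $2n$.

In the convention of \cite{DOP}, the monomials $x^{a}y^{b}\partial/\partial x$ and $x^{a}y^{b}\partial/\partial y$ correspond to the points $(a-1,b)$ and $(a,b-1)$, and the Newton polytope is the convex hull of the points that occur. For every $A$ and $B$, the upper boundary of the polytope of $Y$ is the segment joining $(-1,2n+1)$ to $(2n+1,-1)$. The upper principal part $Y^{U}_{\Delta}$ is therefore the first summand of \eqref{eq-infinity}. Its only singularity is the origin, so it is non degenerate. All its other orbits are periodic.

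Put $x=\cos\theta/r$ and $y=\sin\theta/r$, and multiply the field by $r^{2n}$. This gives the Poincar\'e compactification
$$\dot r=O(r^{2}),\qquad\dot\theta=1+O(r),$$
in which the circle at infinity $\{r=0\}$ is a periodic orbit. The Taylor coefficients of its return map $\Pi_{\infty}$ to $\theta=0$ are polynomials in the coefficients of $A$ and $B$.

\begin{definition}
The \emph{Bautin ideal at infinity} of the family \eqref{eq-infinity} is the ideal $\mathcal{B}^{\infty}_{2n+1}$ generated by the Taylor coefficients of $\Pi_{\infty}(r)-r$.
\end{definition}

The real zeros of this ideal are the fields $Y$ that share with $Y^{U}_{\Delta}$ the property that all orbits near infinity are periodic.

\begin{mtheorem}\label{thm-B}
Every set of generators of $\mathcal{B}^{\infty}_{2n+1}$ has at least $\mu(n)$ elements. In particular, for $n\geq7$ it has at least $\binom{3m-1}{2m}$ elements, where $m=\lfloor(n-3)/4\rfloor$.
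\end{mtheorem}

\begin{proof}
Write a field $X$ of the family \eqref{eq-family} as
$$\dot z=iz+\sum_{j=2}^{n}T_{j}(z),\qquad z=x+iy,$$
where $T_{j}$ is a complex valued homogeneous polynomial of degree $j$ in $(x,y)$. Apply the inversion $\zeta=1/\bar z$, whose inverse is $z=\zeta/|\zeta|^{2}$. We have $\dot\zeta=-\zeta^{2}\,\overline{\dot z}$. After multiplication by $|\zeta|^{2n}$, the field becomes
$$\dot\zeta=i\zeta|\zeta|^{2n}-\sum_{j=2}^{n}\zeta^{2}\,|\zeta|^{2n-2j}\,\overline{T_{j}(\zeta)}.$$
The term of index $j$ has degree $2n+2-j\leq2n$. So this is a field $Y$ of the form \eqref{eq-infinity}, and the coefficients of $A$ and $B$ are real linear functions of those of $X$.

The coordinates $r=1/|\zeta|$ and $\theta=\arg\zeta$ of the compactification of $Y$ are the polar coordinates of $z$. Multiplication by a positive function does not change the orbits, and hence $\Pi_{\infty}=\Pi$. Substituting the above linear functions therefore defines a ring homomorphism to $\mathcal{A}_{n}$ which sends the coefficients of $\Pi_{\infty}(r)-r$ to those of $\Pi(r)-r$. By Lemma \ref{lem-return}, it sends any set of generators of $\mathcal{B}^{\infty}_{2n+1}$ to a set of generators of $\mathcal{B}_{n}$. This proves the first assertion, and the second one follows from Theorem \ref{thm-A}.
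\end{proof}

\end{document}
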